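\documentclass[11pt, onecolumn]{IEEEtran}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Minimum Storage Repair over Networks - Exact Repair Can Lose the Entire Gain of Functional Repair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
When a file is stored with an $(n,k)$ maximum distance separable (MDS) code having $r=n-k$ parities, a failed node can be replaced by downloading a $1/r$ fraction of each surviving node. Cadambe, Jafar and Maleki showed that, for large files, this remains true when the lost content must be restored exactly, so that exact repair costs no more than functional repair. In their model every survivor has its own link to the new node. We ask whether the equivalence persists when the repair traffic passes through relays that may code. Functional repair is then still governed by a cut-set condition, and we measure the price of exactness by the factor by which link capacities meeting that condition must be multiplied to permit linear exact repair. Conventional repair from $k$ nodes, with summation at the relays, shows that the price is never more than $r$. Our main result is that this bound is tight. For every $r\geq 2$, $\epsilon>0$ and $P$, there are two-hop networks on which every linear MDS code over every field of characteristic at most $P$ pays at least $r-\epsilon$, whatever the file size. On these networks neither interference alignment nor any other linear technique improves appreciably on conventional repair. The proof uses the point-hyperplane geometry of a finite affine space and the polynomial method. For tree networks we show that the worst-case price lies between $2-2/r$ and $2-1/(r-1)$ in every characteristic, and that a gap is already present in a fixed system of two-node racks with three parities.
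\end{abstract}

\section{Introduction}
This paper is about the cost of restoring a failed storage node exactly when the data needed for the repair must cross a network. A file of $k\alpha$ symbols from a finite field $\F$ is encoded linearly into vectors $W_1,\ldots,W_n\in\F^{\alpha}$, one for each storage node. The code is maximum distance separable (MDS): any $k$ of the vectors determine the file. We write $r=n-k$ and assume $r\geq2$. When node $j$ fails, a newcomer receives data from the $n-1$ survivors. Under \emph{functional} repair it may store any $\alpha$ symbols that restore the MDS property. Under \emph{exact} repair it must compute $W_j$.

If each survivor has a direct link to the newcomer, functional repair needs $\alpha/r$ symbols per link \cite{DGWWR}. Conventional repair, in contrast, reads $k$ nodes in full and so puts $\alpha$ symbols on each link it uses. This factor of $r$ is the gain offered by minimum storage regenerating codes. Cadambe, Jafar and Maleki \cite{CJM}, and independently Suh and Ramchandran \cite{SR}, used asymptotic interference alignment to show that exact repair obtains the same gain as $\alpha\to\infty$.

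Repair traffic in a real system passes through shared links and intermediate nodes. To model this, we associate with each node $j$ a finite directed acyclic network $N_j$. Its vertices are the survivors, the newcomer and any number of relays, and each edge $e$ has a rational capacity $c_e\geq0$. We call $\cN=(N_1,\ldots,N_n)$ a \emph{topology}. In a linear repair scheme \emph{at scale} $\lambda$, edge $e$ carries at most $\lambda c_e\alpha$ symbols, each a linear combination of the symbols that enter, or are stored at, its tail. We call $\cN$ \emph{admissible} if, for every $j$ and every set $U$ of $r$ survivors,
\begin{equation}
\text{every edge cut separating $U$ from the newcomer in $N_j$ has capacity at least $1$.}\label{eq:cut}
\end{equation}
Admissibility is necessary for functional repair at scale $1$. It is also sufficient, for any number of successive failures, for suitable $\alpha$ and all large enough fields. This is a standard network coding argument, which we give in the appendix.

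For a prime $p$, let $\lambda_p(\cN)$ be the infimum of all $\lambda$ such that, for some $\alpha$ and some finite field of characteristic $p$, some linear MDS code allows linear exact repair of every node at scale $\lambda$. The code may be designed with full knowledge of $\cN$. We refer to $\lambda_p(\cN)$ as the \emph{price of exactness}. The result of \cite{CJM} says that exactness is free when every $N_j$ is a star with capacities $1/r$. The question addressed here is \emph{how large can the price of exactness be on an admissible topology?}

\subsection{Related Work and Summary of Contributions}
For direct links, the bound of \cite{DGWWR} is now known to be attained with finite $\alpha$ \cite{TWB,YB}, although $\alpha$ must be exponential in $k/r$ \cite{AG}. Exact repair does cost more than functional repair when the nodes store more than the minimum \cite{Tian14,Tian26}. The influence of topology was raised as an open direction in the survey \cite{survey}. Functional repair has been studied on trees \cite{LYWL} and on multi-hop networks \cite{GXS}, and Patra and Barg \cite{PB} showed that processing at intermediate nodes reduces the cost of exact repair on graphs. In the rack-aware model, where the newcomer sits in the rack of the failed node and traffic inside a rack is free, exact repair meets the cut-set bound at minimum storage \cite{HLSH,CB}. We are not aware of an earlier proof that exact repair is more expensive than functional repair at minimum storage when the file size is unrestricted.

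Our main result shows that the gap can be as large as it could possibly be.

\begin{theorem}\label{thm:main}
Let $r\geq2$.
\begin{enumerate}
\item[(a)] Every admissible topology satisfies $\lambda_p(\cN)\leq r$ for every prime $p$.
\item[(b)] For every $\epsilon>0$ and every $P$, there are an $n$ and an admissible topology for $(n,n-r)$ codes, in which all paths have at most two edges, such that
$$\lambda_p(\cN)\geq r-\epsilon\qquad\text{for every prime } p\leq P.$$
\end{enumerate}
\end{theorem}

Part (a) is achieved by conventional repair. Part (b) therefore says that exact repair can lose the whole factor of $r$ that functional repair gains. Taking $P=2$ covers every linear code over every field $\F_{2^b}$. On trees the loss is bounded, but it does not disappear.

\begin{theorem}\label{thm:tree}
Let $r\geq2$. The following hold for every prime $p$.
\begin{enumerate}
\item[(a)] If $\cN$ is admissible and every $N_j$ is a tree directed towards the newcomer, then $\lambda_p(\cN)\leq 2-\frac{1}{r-1}$.
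\item[(b)] For every $\epsilon>0$ there is an admissible topology of trees of depth at most two, not depending on $p$, with $\lambda_p(\cN)\geq 2-\frac2r-\epsilon$.
\item[(c)] Let $r=3$ and $n=2\ell$ with $\ell\geq2$. Place the nodes in $\ell$ fixed racks of two. Join each node to the relay of its rack by an edge of capacity $1$, and each relay to a single replacement site by an edge of capacity $1/2$. This topology is admissible and $\lambda_p(\cN)\geq1.02-2/\ell$.
\end{enumerate}
\end{theorem}

The theorems have three limitations. They concern linear codes and linear repair. The network in Theorem \ref{thm:main}(b) depends on $P$, and for a single topology and all characteristics at once we have only Theorem \ref{thm:tree}. Finally, the topologies in the two parts (b) are large, and their networks vary with the failed node. Theorem \ref{thm:tree}(c) shows that such variation is not needed for a gap to exist.

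We describe repair schemes by dual codewords, as in \cite{GW}. The proof of Theorem \ref{thm:main}(b) compares two estimates for the dimension of a space of polynomials, in the manner of the polynomial method \cite{Dvir}. It relies on the fact that few monomials have degree close to any given value, which was also used by Smolensky \cite{Smolensky}. One of the two estimates shrinks a solution space by a constant factor at each step, an idea that appears in \cite{AG}. We begin with a small example in which the obstruction can be seen directly.

\section{The Role of the Dual Code in Exact Repair over a Network : $n=18$, $k=13$}\label{sec:example}
We first record some facts that hold for all $(n,k)$. Regard each $W_a$ as a column vector. The \emph{dual code} $V$ consists of the tuples $v=(v_1,\ldots,v_n)$ of row vectors in $\F^\alpha$ with $\sum_a v_aW_a=0$ for all codewords. It has dimension $r\alpha$. Since any $k$ nodes take all possible values,
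\begin{equation}
\text{a dual codeword that vanishes on $r$ nodes is zero.}\label{eq:dual}
\end{equation}
For a set $U$ of nodes, let $L_U\subseteq V$ be the subspace that vanishes on $U$. For a subspace $Y\subseteq V$, let $\rho_U(Y)=\dim Y-\dim(Y\cap L_U)$ be the dimension of the projection of $Y$ on $U$. If $|T|=r$, the $r$ subspaces $L_{T\setminus\{a\}}$, $a\in T$, are linearly independent. Indeed, if a sum of elements taken one from each is zero, then the term indexed by $a$ also vanishes at $a$, and is zero by (\ref{eq:dual}). Hence
\begin{equation}
\sum_{a\in T}\dim\left(Y\cap L_{T\setminus\{a\}}\right)\leq\dim Y. \label{eq:indep}
\end{equation}

All our lower bounds use two-hop networks, in which survivors feed relays and relays feed the newcomer. A direct link may be viewed as a relay fed by one node. In a linear scheme, relay $H$ sends a vector $y_H=\sum_{a\to H}B_{H,a}W_a$ of some length $b_H$, and exact repair means that $W_j=\sum_H M_Hy_H$ for some $\alpha\times b_H$ matrices $M_H$. For a row vector $\xi\in\F^\alpha$, define $h(\xi)$ by
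\begin{equation}
h(\xi)_j=-\xi,\qquad h(\xi)_a=\sum_{H:\,a\to H}\xi M_HB_{H,a}\quad(a\neq j).\label{eq:h}
\end{equation}
Then $h$ is an injective linear map from $\F^\alpha$ to $V$. We call its image $R$ the \emph{repair space}. It has dimension $\alpha$, and
\begin{equation}
\rho_U(R)\leq b_H\quad\text{if the nodes of $U$ feed only the relay $H$.}\label{eq:rack}
\end{equation}
A \emph{rack} is a set of nodes that feed only one common relay. Every edge from a node to a relay has capacity $1$, and the edge from the relay to the newcomer is the rack's \emph{uplink}.

Now let $n=18$ and $k=13$, so that $r=5$. Put $A=\{1,\ldots,4\}$, $B=\{5,\ldots,8\}$ and $T=\{9,\ldots,13\}$. For $a\in T$, the network for node $a+5$ has the three racks $A$, $B$ and $T\setminus\{a\}$, with uplinks of capacity $1/2$. The other five survivors have direct links of capacity $1/2$. The networks for nodes $1,\ldots,13$ are stars with capacities $1/5$. Any five survivors use at least two of the links of capacity $1/2$, so the topology is admissible. Functional repair thus needs only $\alpha/2$ symbols on each uplink.

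Suppose that exact repair uses at most $\beta$ symbols on each uplink. Let $Y=L_A+L_B$. By (\ref{eq:dual}) this sum is direct and has dimension $2\alpha$. By (\ref{eq:indep}) there is an $a\in T$ with $\dim(Y\cap L_{T\setminus\{a\}})\leq2\alpha/5$. Let $R$ be the repair space of node $a+5$. By (\ref{eq:rack}), each of $R\cap L_A$, $R\cap L_B$ and $R\cap L_{T\setminus\{a\}}$ has dimension at least $\alpha-\beta$. The first two are independent, and their sum meets the third inside $Y\cap L_{T\setminus\{a\}}$. Therefore
$$\alpha=\dim R\geq3(\alpha-\beta)-\frac{2\alpha}{5},\qquad\text{that is,}\qquad\beta\geq\frac{8\alpha}{15}>\frac\alpha2 .$$

The example shows where the difficulty comes from. Functional repair accepts whichever parity checks the network happens to compute. Exact repair needs the network to compute checks that are already in $V$, and a shared link forces linear dependences among those checks. A code can be fitted to the dependences forced by one network, but not to those forced by all five. The next section builds networks that force far more of them.

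\section{Proof of Theorem \ref{thm:main}}
We start with part (a). Fix $j$. At most $r-1$ survivors can be separated individually from the newcomer by a cut of capacity less than $1/r$, since the union of $r$ such cuts would violate (\ref{eq:cut}). So there is a set $K$ of $k$ survivors, each of which has minimum cut at least $\alpha$ symbols at scale $r$. Take $\alpha$ with all $c_e\alpha$ integers, and any linear MDS code over a large field of characteristic $p$. Write $W_j=\sum_{a\in K}A_aW_a$. By Lemma \ref{lem:menger} in the appendix, applied with $U=\{a\}$ for each $a\in K$, there is a linear scheme that delivers $\sum_{a\in K}G_az_a$ to the newcomer. Here $z_a\in\F^\alpha$ is the input of node $a$, and every $G_a$ is invertible. The inputs $z_a=G_a^{-1}A_aW_a$ give exact repair.

We turn to part (b), first for a single prime $p$. Assume $\epsilon<1$ and put $\delta=\epsilon/(3r)$. Choose an integer $w$ and a power $q$ of $p$ such that
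\begin{equation}
r\left(1-\frac1r\right)^w\leq\delta,\qquad\frac{q}{q+r}\geq1-\delta.\label{eq:wq}
\end{equation}

{\it Outline of the argument: }The survivors that matter will be placed at points of $\F_q^m$, and the relays will be the affine hyperplanes. Any $r$ points lie on roughly an $r/q$ fraction of the hyperplanes, so functional repair needs only about $q\alpha/r$ symbols from all the relays together. To rule out exact repair, we consider low-degree polynomial maps $f$ from $\F_q^m$ to $\F^\alpha$ with $fM_H=0$ on every hyperplane $H$. Each symbol sent by a relay removes only about a $1/(q\alpha)$ fraction of the dimension. Many such maps therefore exist unless the relays send about $q\alpha$ symbols. Each of them gives a polynomial family of dual codewords whose member at a point $x$ vanishes at the node placed at $x$. For a suitable placement, an MDS code has very few such families.

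\subsection{The construction : Choosing the polynomials and the topology}
\subsubsection*{Design of the Space of Polynomials, $\cP$}
For a field containing $\F_q$, let $\cP$ be the space of functions on $\F_q^m$ given by polynomials of total degree at most $D$ over that field. Since $x^q=x$ on $\F_q$, the monomials of degree at most $D$ with all exponents below $q$ form a basis. Thus
$$t:=\dim\cP=q^m\Pr(S_m\leq D),$$
where $S_m$ is a sum of $m$ independent uniform elements of $\{0,\ldots,q-1\}$. An affine hyperplane is the image of $\F_q^{m-1}$ under an affine map, and composing with an affine map does not raise the degree. So the restrictions of $\cP$ to any affine hyperplane form a space of dimension at most
$$t':=q^{m-1}\Pr(S_{m-1}\leq D).$$
Let $\eta$ be the number at which the standard normal distribution function equals $1/(2w)$, and take
$$D=\left\lfloor\frac{m(q-1)}{2}+\eta\sqrt{\frac{m(q^2-1)}{12}}\right\rfloor .$$
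By the central limit theorem, both $\Pr(S_m\leq D)$ and $\Pr(S_{m-1}\leq D)$ tend to $1/(2w)$ as $m\to\infty$. We fix $m\geq2$ so large that
\begin{equation}
0<t\leq\frac{q^m}{w},\qquad t'\leq\frac{(1+\delta)t}{q}.\label{eq:t}
\end{equation}

Call $I\subseteq\F_q^m$ an \emph{interpolating set} if $|I|=t$ and no nonzero function in $\cP$ vanishes on $I$. This property does not depend on the field containing $\F_q$.

\begin{lemma}\label{lem:bases}
There are $w$ pairwise disjoint interpolating sets $I_1,\ldots,I_w$.
\end{lemma}
\begin{IEEEproof}
The interpolating sets are the bases of the rank $t$ matroid defined on $\F_q^m$ by the evaluation functionals on $\cP$. By Edmonds' theorem \cite{Edmonds}, a matroid of rank $t$ has $w$ disjoint bases if and only if every subset $X$ of the ground set has at least $w(t-\operatorname{rank}X)$ elements outside it. The space $\cP$ is invariant under translations, so every translate of a base is a base. Every base has at least $t-\operatorname{rank}X$ points outside $X$. A uniformly random translate of a base has on average $t|\F_q^m\setminus X|/q^m$ points outside $X$. Hence $|\F_q^m\setminus X|\geq(q^m/t)(t-\operatorname{rank}X)$, and $q^m/t\geq w$ by (\ref{eq:t}).
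\end{IEEEproof}

\subsubsection*{Design of the Topology, $\cN$}
The system contains a \emph{pool node} $(i,l,x)$ for every $i\in\{1,\ldots,w\}$, $l\in\{1,\ldots,r\}$ and $x\in I_i$. It also contains a \emph{test node} for every sequence $\sigma\in\{1,\ldots,r\}^w$. It may contain any number of further nodes.

In the network for test node $\sigma$, call the pool nodes $(i,\sigma_i,x)$ \emph{active}, and say that $(i,\sigma_i,x)$ is located at $x$. Since the sets $I_i$ are disjoint, different active nodes have different locations. There is one relay for each of the $L$ affine hyperplanes $H$ of $\F_q^m$. The active node located at $x$ feeds every relay $H$ containing $x$, through an edge of capacity $1$. Each relay is joined to the newcomer by an edge of capacity
$$c=\frac{q+r}{rL}.$$
Every other survivor has a direct link of capacity $1/r$. The networks for all other failed nodes are stars with capacities $1/r$.

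\subsubsection*{Proof of (\ref{eq:cut})}
Only the networks for test nodes need checking. Let $U$ consist of $s$ active nodes and $r-s$ other survivors. The case $s=0$ is clear, so assume $s\geq1$. A uniformly random hyperplane contains a given point with probability $1/q$. It contains two given distinct points with probability $\frac1q\cdot\frac{q^{m-1}-1}{q^m-1}\leq\frac1{q^2}$. Let $X$ be the number of the $s$ locations that it contains. By the Cauchy-Schwarz inequality,
$$\Pr(X>0)\geq\frac{(\E X)^2}{\E X^2}\geq\frac{(s/q)^2}{s/q+s(s-1)/q^2}\geq\frac{s}{q+r}.$$
A cut that contains an edge from a node to a relay has capacity at least $1$. Any other cut separating $U$ from the newcomer contains the $r-s$ direct links, and the outgoing edge of every relay fed by $U$. Its capacity is at least
$$\frac{r-s}{r}+cL\cdot\frac{s}{q+r}=1 .$$

\subsection{The lower bound}
Suppose that a linear MDS code over a field $\F$ of characteristic $p$ allows linear exact repair at scale $\lambda$. Extending the field preserves the MDS property and all the repair equations, so we may assume that $\F$ contains $\F_q$. Let $Z_0=V\otimes\cP$ be the space of maps $g:\F_q^m\to V$ whose coordinates belong to $\cP$. Its dimension is $r\alpha t$.

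\subsubsection*{Choice of the Failed Node}
We choose $\sigma_1,\ldots,\sigma_w$ in turn, and define
$$Z_i=\left\{g\in Z_{i-1}:\ g(x)_{(i,\sigma_i,x)}=0\ \text{ for all }x\in I_i\right\}.$$
To choose $\sigma_i$, consider for $l=1,\ldots,r$ the linear map on $Z_{i-1}$ given by
$$g\mapsto\left(g(x)_{(i,l,x)}\right)_{x\in I_i}.$$
Suppose $g$ is in the kernel of all $r$ maps. For each $x\in I_i$, the dual codeword $g(x)$ then vanishes on $r$ nodes, so it is zero by (\ref{eq:dual}). As $I_i$ is an interpolating set, $g=0$. It follows that one of the $r$ maps has rank at least $\frac1r\dim Z_{i-1}$, and we let $\sigma_i$ be its index. Then $\dim Z_i\leq(1-1/r)\dim Z_{i-1}$, and (\ref{eq:wq}) gives
\begin{equation}
\dim Z_w\leq\delta\alpha t.\label{eq:small}
\end{equation}

\subsubsection*{Polynomials Obtained from the Repair Scheme}
Consider the scheme that repairs the test node $\sigma$ just chosen, with its matrices $M_H$ and its map $h$ from (\ref{eq:h}). Let $\mathcal F$ be the space of maps $f:\F_q^m\to\F^\alpha$, with coordinates in $\cP$, such that
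$$f(x)M_H=0\qquad\text{for every hyperplane $H$ and every }x\in H.$$
For a fixed $H$, the vector $fM_H$ consists of $b_H$ functions in $\cP$. Requiring one of them to vanish on $H$ imposes at most $t'$ linear conditions. Hence
\begin{equation}
\dim\mathcal F\geq\alpha t-t'\sum_Hb_H,\label{eq:large}
\end{equation}
where the sum is over hyperplanes only.

Let $f\in\mathcal F$. Then $h\circ f\in Z_0$. If $a$ is the active node located at $x$, then by (\ref{eq:h}),
$$h(f(x))_a=\sum_{H\ni x}f(x)M_HB_{H,a}=0.$$
These are exactly the conditions that define $Z_w$, so $h\circ f\in Z_w$. Since $h$ is injective, $\dim\mathcal F\leq\dim Z_w$. Combining this with (\ref{eq:small}), (\ref{eq:large}) and (\ref{eq:t}), we obtain
\begin{equation}
\sum_Hb_H\geq(1-\delta)\frac{t}{t'}\,\alpha\geq\frac{1-\delta}{1+\delta}\,q\alpha.\label{eq:total}
\end{equation}
On the other hand, $\sum_Hb_H\leq\lambda cL\alpha=\lambda\alpha(q+r)/r$. Using (\ref{eq:wq}) once more,
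$$\lambda\geq r\cdot\frac{q}{q+r}\cdot\frac{1-\delta}{1+\delta}\geq r\,\frac{(1-\delta)^2}{1+\delta}\geq r(1-3\delta)=r-\epsilon .$$

The construction allowed any number of further nodes. To treat all primes $p\leq P$ together, we include a separate set of pool nodes and test nodes for each of them. This completes the proof of Theorem \ref{thm:main}.

\subsubsection*{Remark 1}
The bound (\ref{eq:total}) concerns the total traffic leaving the hyperplane relays, and its proof uses no capacity constraint. The same gap therefore arises if the direct links and the edges entering the relays are free, and the scheme may distribute its traffic among the relays as it likes.

\section{Proof of Theorem \ref{thm:tree}}
\subsection{The upper bound}
We use the following result of Ye and Barg \cite{YB}. Let $s=\operatorname{lcm}(1,\ldots,r)$. Over every finite field with at least $sn$ elements, there is a linear $(n,k)$ MDS code with node size $\alpha_0=s^n$ and the following property. For every $d\in\{k,\ldots,n-1\}$, every node can be repaired linearly from any $d$ survivors, each of which sends $\alpha_0/(d-k+1)$ symbols. We store $N$ independent codewords of this code, so that $\alpha=N\alpha_0$.

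Put $\Lambda=2-1/(r-1)$ and fix $\lambda>\Lambda$ and a failed node $j$. For an edge $e$ of the tree $N_j$, let $U_e$ be the set of survivors whose path to the newcomer uses $e$. Any two such sets are nested or disjoint. Call $e$ \emph{light} if $c_e<1/\Lambda$. Since $\Lambda\geq1$, condition (\ref{eq:cut}) gives $|U_e|\leq r-1$ for light edges.

\subsubsection*{Design of the Download Rates}
We assign a rate $x_a$ to each survivor by max-min fair allocation, and write $x(U)=\sum_{a\in U}x_a$. Start with all rates at $0$ and raise them together. When a light edge $e$ becomes \emph{tight}, meaning that $x(U_e)=c_e$, freeze the rates in $U_e$. Stop when the unfrozen rates reach $1/\Lambda$. Then $x(U_e)\leq c_e$ for all light edges. Moreover, if $x_a<1/\Lambda$, there is a tight light edge $e(a)$ with $a\in U_{e(a)}$ and $x_b\leq x_a$ for all $b\in U_{e(a)}$.

Renumber the survivors so that $x_1\leq\cdots\leq x_{n-1}$. We claim that
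\begin{equation}
x_1+\cdots+x_r\geq1/\Lambda.\label{eq:rates}
\end{equation}
This is clear if $x_r=1/\Lambda$. Otherwise, let $C_0=\emptyset$ and $C_i=U_{e(1)}\cup\cdots\cup U_{e(i)}$, and let $i\leq r$ be the least index with $|C_i|\geq r$. The set $C_i$ is a disjoint union of sets $U_e$ with $e$ tight. These edges form a cut, so $x(C_i)\geq1$ by (\ref{eq:cut}).

The set $C_{i-1}$ has at most $r-1$ elements. It contains $1,\ldots,i-1$, and its other elements have rates at most $x_i$. Therefore $x(C_{i-1})+x_i\leq x_1+\cdots+x_r$. Let $\nu=|C_i\setminus C_{i-1}|$. Each of these $\nu$ nodes lies in $U_{e(i)}$ and has index at least $i$, so its rate is exactly $x_i$. Thus $1\leq\nu\leq r-1$ and $\nu x_i<1/\Lambda$. It follows that
$$1\leq x(C_{i-1})+\nu x_i\leq x_1+\cdots+x_r+\left(1-\frac1{r-1}\right)\frac1\Lambda=x_1+\cdots+x_r+1-\frac1\Lambda,$$
which proves (\ref{eq:rates}).

\subsubsection*{Design of the Repair Scheme}
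Unequal downloads, which were considered for functional repair in \cite{SRK}, are obtained here by time sharing. Let $z_a=\lambda x_a$ and $z_0=0$, and put $\omega_i=(r-i+1)(z_i-z_{i-1})$ for $i=1,\ldots,r$. By (\ref{eq:rates}), $\sum_i\omega_i=z_1+\cdots+z_r>1$. For all large $N$ we can therefore write $N=\sum_in_i$ with integers $0\leq n_i\leq N\omega_i$. Repair $n_i$ of the codewords from the survivors $i,\ldots,n-1$, for which $d-k+1=r-i+1$. Survivor $a$ then contributes a vector $y_a$ of length at most
$$\sum_{i\leq\min(a,r)}\frac{n_i\alpha_0}{r-i+1}\leq z_a\alpha,$$
and $W_j=\sum_aM_ay_a$ for suitable matrices $M_a$.

If $\lambda x(U_e)\leq1$, edge $e$ forwards the vectors $y_a$, $a\in U_e$, unchanged. These are available because all edges upstream of $e$ do the same. Otherwise $e$ carries the partial sum $\sum_{a\in U_e}M_ay_a$. The load on $e$ is at most $\min\{1,\lambda x(U_e)\}\,\alpha$. This is at most $\lambda c_e\alpha$, because $x(U_e)\leq c_e$ for light edges and $\lambda c_e\geq1$ for the others. One sufficiently large $N$ serves all $j$, which proves part (a).

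\subsection{The lower bounds}
For any set $U$ and subspaces $Y,Y'\subseteq V$, we have $\rho_U(Y+Y')+\rho_U(Y\cap Y')\leq\rho_U(Y)+\rho_U(Y')$. So if $\phi$ is a multiple of $\dim$ minus a nonnegative combination of functions $\rho_U$, then
\begin{equation}
\phi(Y+Y')+\phi(Y\cap Y')\geq\phi(Y)+\phi(Y').\label{eq:super}
\end{equation}
In particular, a sum of maximizers of $\phi$ is a maximizer, and there is a largest one. In both proofs below the uplinks have capacity $1/2$, and we write $\beta=\lambda\alpha/2$ for the bound on their load at scale $\lambda$.

\subsubsection*{Racks that Depend on the Failed Node}
The proof of part (b) combines the monotonicity of maximizers of supermodular functions \cite{Topkis} with a leave-one-out argument of the kind used in learning theory \cite{BE}. Let $J$ be a large integer and $G=J^2$. Take a pool of $(G+J+1)(r-1)$ nodes, and one test node for each partition of the pool into racks of size $r-1$. The network for a test node consists of these racks, together with direct links of capacity $1/2$ for the other survivors. The networks for pool nodes are stars with capacities $1/r$. Any $r$ survivors of a test node use at least two links of capacity $1/2$, so the topology is admissible.

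Let $U_1,U_2,\ldots$ be a uniformly random ordered partition of the pool into racks. Put $\theta=1-1/r$ and
$$\phi_g(Y)=\dim Y-\frac1{\theta G}\sum_{i=1}^g\rho_{U_i}(Y).$$
Let $Y_g$ be the largest maximizer of $\phi_g$. We claim that $Y_g\subseteq Y_{g-1}$. We have $\phi_g(Y_g\cap Y_{g-1})\leq\phi_g(Y_g)$ and $\rho_{U_g}(Y_g\cap Y_{g-1})\leq\rho_{U_g}(Y_g)$, and hence $\phi_{g-1}(Y_g\cap Y_{g-1})\leq\phi_{g-1}(Y_g)$. By (\ref{eq:super}), $Y_g+Y_{g-1}$ maximizes $\phi_{g-1}$, which proves the claim.

Let $d_g=\E\dim Y_g$. These numbers are nonincreasing and lie in $[0,r\alpha]$. So there is a $g$ with $G<g\leq G+J$ and $d_{g-1}-d_g\leq r\alpha/J$. Condition on $U_1,\ldots,U_{g-1}$, which determine $Y_{g-1}$. At least $r$ pool nodes remain, and $U_g$ can be generated by choosing $r$ of them at random and deleting one at random. By (\ref{eq:indep}), $\E\rho_{U_g}(Y_{g-1})\geq\theta d_{g-1}$. Therefore
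$$\E\rho_{U_g}(Y_g)\geq\theta d_{g-1}-(d_{g-1}-d_g)\geq\theta d_g-\frac{r\alpha}{J}.$$
The space $Y_g$ does not depend on the order of $U_1,\ldots,U_g$, so the same bound holds for $\E\rho_{U_i}(Y_g)$ for every $i\leq g$. Since $g\geq G$,
$$\E\phi_g(Y_g)\leq d_g-\frac{g}{\theta G}\left(\theta d_g-\frac{r\alpha}{J}\right)\leq\frac{g}{\theta G}\cdot\frac{r\alpha}{J}.$$
For every partition, the repair space $R$ of its test node satisfies $\phi_g(Y_g)\geq\phi_g(R)\geq\alpha-g\beta/(\theta G)$, by (\ref{eq:rack}). Comparing the two bounds gives
$$\lambda=\frac{2\beta}{\alpha}\geq\frac{2\theta G}{G+J}-\frac{2r}{J}.$$
The right side tends to $2-2/r$ as $J\to\infty$, which proves part (b).

\subsubsection*{Fixed Racks}
Consider the topology of part (c). Any three survivors occupy at least two racks, so it is admissible. Let $\kappa(Y)$ be the average of $\rho_U(Y)$ over the $\ell$ racks $U$. By (\ref{eq:dual}), the projection of $V$ on any two racks is injective, so $\kappa(Y)\geq\frac12\dim Y$ for all $Y$. Put
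$$\phi(Y)=\tfrac{13}{24}\dim Y-\kappa(Y),$$
so that $\phi(Y)\leq\frac1{24}\dim Y$ for all $Y$.

Let $Y$ be a maximizer of $\phi$. Then $\phi(Y)\geq\phi(0)=0$. Let $U=\{a,b\}$ and $U'$ be two racks on which $Y$ has the smallest projections. Then $\rho_U(Y)+\rho_{U'}(Y)\leq2\kappa(Y)\leq\frac{13}{12}\dim Y$. Also $\rho_{\{b\}}(Y)+\rho_{U'}(Y)\geq\dim Y$ by (\ref{eq:dual}). Subtracting, and using $\dim Y\leq3\alpha$, we get
\begin{equation}
\rho_U(Y)-\rho_{\{b\}}(Y)\leq\frac\alpha4.\label{eq:mate}
\end{equation}
The left side is the dimension of the projection of $Y\cap L_{\{b\}}$ on node $a$.

Let $R$ be the repair space of node $a$, and let $X=R\cap Y$. By (\ref{eq:rack}), $R$ has a projection of dimension at most $\beta$ on every rack other than $U$, and also on node $b$. In particular $\kappa(R)\leq\beta+\alpha/\ell$. By (\ref{eq:super}) and the maximality of $Y$,
$$\tfrac1{24}\dim X\geq\phi(X)\geq\phi(R)\geq\tfrac{13}{24}\alpha-\beta-\frac\alpha\ell .$$
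On the other hand, the projection of $R$ on node $a$ is injective by (\ref{eq:h}). So (\ref{eq:mate}) gives $\dim(X\cap L_{\{b\}})\leq\alpha/4$, and hence $\dim X\leq\beta+\alpha/4$. Together these bounds give $25\beta\geq\frac{51}{4}\alpha-24\alpha/\ell$, and so $\lambda\geq1.02-2/\ell$. This completes the proof of Theorem \ref{thm:tree}.

\section{Conclusion}
The equal efficiency of exact and functional repair at minimum storage depends on the survivors having separate links to the newcomer. For linear codes, exactness can cost a factor approaching $2$ on trees, and no more. On general two-hop networks it can cost a factor arbitrarily close to $r$, which is the whole advantage of regenerating codes over conventional repair. The lower bounds hold for every file size, so they cannot be avoided by aligning interference over longer blocks. Two questions remain open. The polynomial argument needs a geometry of the same characteristic as the code, and we do not know whether one topology can force a price that grows with $r$ in all characteristics simultaneously. We also do not know whether nonlinear codes can avoid these bounds.

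\appendix
\section*{Generic Linear Schemes and Functional Repair}
The argument is the algebraic one of Koetter and M\'edard \cite{KM}, applied to repair as in \cite{DGWWR}. Fix a network $N_j$ whose edges can carry integer numbers of symbols, and split each edge into unit edges. Give each survivor $a$ an input $z_a\in\F^\alpha$. Let every unit edge carry a linear combination, with indeterminate coefficients, of the symbols entering its tail and of the input at its tail, if there is one. Let the newcomer form $\alpha$ such combinations of the symbols it receives. Its output is $\sum_aG_az_a$, where the entries of the $\alpha\times\alpha$ matrices $G_a$ are polynomials in the coefficients. Their degree is at most the number of vertices.

\begin{lemma}\label{lem:menger}
Suppose that every cut separating a set $U$ of survivors from the newcomer has at least $\alpha$ unit edges. Let $Q_a$, $a\in U$, be invertible $\alpha\times\alpha$ matrices over $\F$. Then $\det\left(\sum_{a\in U}G_aQ_a\right)$ is a nonzero polynomial.
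\end{lemma}
\begin{IEEEproof}
By Menger's theorem there are $\alpha$ edge-disjoint paths from $U$ to the newcomer. If the $i$th path starts at $a$, let it carry the $i$th entry of $Q_a^{-1}z_a$, and make this symbol the $i$th output. Set all other coefficients to zero. For this choice, $\sum_{a\in U}G_aQ_a$ is the identity matrix.
\end{IEEEproof}

A product of such determinants is a nonzero polynomial, so it has a non-root in every field whose size exceeds its degree. This is the fact used in Theorem \ref{thm:main}(a).

For functional repair, let $T$ be a set of $k-1$ survivors and $U$ the set of the other $r$. By the MDS property, the codewords that vanish on $T$ are parametrized by $s\in\F^\alpha$, with $W_a=Q_as$ and $Q_a$ invertible for $a\in U$. With inputs $z_a=W_a$, the newcomer and the nodes of $T$ determine the file if and only if $\sum_{a\in U}G_aQ_a$ is invertible. Suppose (\ref{eq:cut}) holds and all $c_e\alpha$ are integers. By Lemma \ref{lem:menger}, over a large enough field the coefficients can be chosen so that this matrix is invertible for all $T$ at once. The required field size does not depend on the current code, so the repair can be repeated indefinitely.

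Conversely, suppose some cut separating $U$ from the newcomer carries fewer than $\alpha$ symbols. On the codewords that vanish on $T$, the newcomer's content is a function of those symbols, and so it cannot determine $s$. Thus (\ref{eq:cut}) is necessary.

\end{document}
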